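\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\Longrightarrow}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ol}[1]{\overline{#1}}

\title{A Short Derivation of the Coding Capacity of Reverse-Complement and Palindromic Duplication-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yohananov and Schwartz found the coding capacity of codes that correct an unlimited number of reverse-complement or palindromic duplications of length $k$. We recover their main theorem, code-size bounds and capacities from one short, self-contained argument, which covers both duplication types, every alphabet, and every $k\geq 1$. For $k\geq 2$, the method also gives the exact size of optimal codes of all large lengths.
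\end{abstract}

\section{Introduction}

Data written into the DNA of a living organism~\cite{Shi17} is exposed to the mutations of its host. One such mutation is duplication, in which a piece of the strand is followed by an extra copy of itself. The copy is exact in a \emph{tandem} duplication, and runs backwards in a \emph{palindromic} duplication. In a \emph{reverse-complement} duplication it runs backwards with the bases exchanged, $\mathsf{A}\leftrightarrow\mathsf{T}$ and $\mathsf{C}\leftrightarrow\mathsf{G}$. With duplication length $k=3$, examples of the last two types are
\[
\mathsf{TGACT}\der\mathsf{TGAC\underline{CAG}T}
\qquad\text{and}\qquad
\mathsf{TGACT}\der\mathsf{TGAC\underline{GTC}T}.
\]

String-duplication systems originate in~\cite{FSB16}, and optimal codes for any number of fixed-length tandem duplications were given in~\cite{JFSB17}. Codes for a bounded number of palindromic or reverse-complement duplications appear in~\cite{LWY19,BS22,SG26,Z26}. For an unbounded number, Yohananov and Schwartz~\cite{YS25} obtained the coding capacities in Table~\ref{tab:results}. Their main theorem~\cite[Theorem~12]{YS25} says that, for $k\geq2$, two strings have a common descendant if they become equal once their repeated blocks of length $k$ are deleted. The size of a code is then bounded independently of its length.

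The only proof of this theorem that we know is the original one. It imports a letter-pushing lemma from~\cite{BS22}, develops three lemmas on ``properly spaced'' subsequences, a notion that depends on the parity of $k$, and ends with a two-index scan having five cases. Palindromic duplication needs its own pushing lemma. The case $k=1$ needs a different argument, given first for binary strings and then for larger alphabets.

In this paper we replace all of these by two short lemmas and one induction. Three observations account for the saving. First, rather than steering a letter towards the end of the string, we may move the end, by duplicating the suffix until it is at a convenient distance. One repeated step then delivers the letter, whatever the duplication type and the parity of $k$. Second, when the two strings are compared from the right, the only question is whether a last block is redundant. Third, the same induction settles $k=1$.

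Several ingredients come from earlier work. The summary of a string, and the closing pair of derivations in~\eqref{eq:join}, are from~\cite{YS25}. Carrying a letter to the end in strides of $k-1$, and building a suffix one letter at a time, go back to the study of palindromic duplication in~\cite[Lemma~9 of the arXiv version]{FSB16}. Suffixes are built letter by letter in~\cite{BS22,YS25} as well. No result of these papers is assumed here.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:exact}, on which that proof does not depend, sharpens the bound for $k\geq2$ to an exact formula. Section~\ref{sec:conc} closes with an open question.

\begin{table}[t]
\centering
\caption{The coding capacity $R_q(*)_k$ for alphabet size $q$ and duplication length $k$, as found in~\cite{YS25}. The third row goes back to~\cite{JFSB17}.}
\label{tab:results}
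\medskip
\begin{tabular}{lcccl}
\toprule
Type & $k$ & $q$ & $R_q(*)_k$ & Proved here in\\
\midrule
Reverse complement & $1$ & $2$ & $0$ & Corollary~\ref{cor:one}\\
Reverse complement & $1$ & $\geq4$, even & $\log_q(q-2)$ & Corollary~\ref{cor:one}\\
Palindromic & $1$ & $\geq2$ & $\log_q(q-1)$ & Corollary~\ref{cor:one}\\
Both & $\geq2$ & any & $0$ & Corollary~\ref{cor:long}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:pre}

Our strings are over $\Z_q$, $q\geq2$. A string $x=x_0x_1\dots x_{n-1}$ has length $\abs{x}=n$ and reverse $x^R=x_{n-1}\dots x_1x_0$. We fix a map $a\mapsto\ol{a}$ on $\Z_q$ with $\ol{\ol{a}}=a$, and apply it to strings letter by letter. We also fix $k\geq1$. A \emph{duplication} is a step
\[
uvw\der uv\,\ol{v}^Rw,\qquad \abs{v}=k.
\]
If $\ol{a}\neq a$ for all $a$ (so $q$ is even), this is reverse-complement duplication. If $\ol{a}=a$ for all $a$, it is palindromic duplication. Every statement below applies to both types.

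We write $x\der^*z$, and call $z$ a \emph{descendant} of $x$, if zero or more duplications lead from $x$ to $z$. Note that $x\der^*z$ implies $xw\der^*zw$ for every $w$.

The \emph{column} of the letter $x_i$ in $x$ is $i\bmod k$, and column numbers are always read modulo $k$. Since a duplication inserts $k$ consecutive letters, it preserves the length modulo $k$, and it leaves every existing letter in its column.

A code $C\subseteq\Z_q^n$ \emph{corrects any number of duplications} if no two distinct codewords have a common descendant. Let $A_q(n;*)_k$ be the largest size of such a code. The \emph{coding capacity} is
\[
R_q(*)_k=\limsup_{n\to\infty}\frac1n\log_qA_q(n;*)_k.
\]

\section{Duplication of Any Length}
\label{sec:main}

\subsection{Common Descendants}

We begin by showing that a suffix can be produced whenever its letters are present in the right columns.

\begin{lemma}
\label{lem:carry}
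Let $k\geq2$ and $\abs{u}\geq k$. Suppose that the letter $a_j$ occurs in $u$ in column $\abs{u}-j$, for $j=1,\dots,m$. Then $u\der^*u'a_m\dots a_1$, with all the original letters of $u$ remaining in $u'$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The number of letters to the right of the given occurrence of $a_1$ is a multiple of $k$. Duplicate the last $k$ letters of the string repeatedly, until this number is a positive multiple of $2k(k-1)$. Applied at a letter $a$, the step
\begin{equation}
\label{eq:step}
aw\der aw\,\ol{w}^R\,\ol{a},\qquad\abs{w}=k-1,
\end{equation}
creates a letter $\ol{a}$ with $k-1$ fewer letters to its right than $a$ had. Apply it at $a_1$, then at the letter so created, and so on. We reach the end of the string after a positive even number of steps, so $u\der^*u''a_1$, where the final $a_1$ is an inserted letter. Thus $u''$ holds all the letters of $u$ in their original columns, and $\abs{u''}\equiv\abs{u}-1\pmod k$. Now apply the induction hypothesis to $u''$ and $a_2,\dots,a_m$.
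\end{proof}

The next definition merges two notions of~\cite{YS25}: the summary, used there for $k\geq2$, and the signature, used there for $k=1$.

\begin{definition}
Cut a string $x$ into a \emph{head} of length $\abs{x}\bmod k$, followed by \emph{blocks} of length $k$. For $k\geq2$, a block is \emph{redundant} if it equals an earlier block. For $k=1$, it is \emph{redundant} if it equals $a$ or $\ol{a}$, where $a$ is the letter just before it. The \emph{summary} $\Phi(x)$ is obtained from $x$ by deleting all of its redundant blocks.
\end{definition}

\begin{example}
Let $q=4$, $\ol{0}=3$ and $\ol{1}=2$. For $k=2$ we have $\Phi(2|01|33|01|10|33)=2|01|33|10$, where the bars mark the cuts. For $k=1$ we have $\Phi(0312130)=013$.
\end{example}

\begin{lemma}
\label{lem:redundant}
If the last block $v$ of the string $pv$ is redundant, then every descendant $u$ of $p$ has a descendant ending in $v$.
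\end{lemma}

\begin{proof}
If $k\geq2$, then $v$ is a block of $p$. Hence $v_{k-j}$ occurs in $p$, and so in $u$, in column $\abs{p}-j\equiv\abs{u}-j$, for $j=1,\dots,k$. Lemma~\ref{lem:carry} gives the claim. If $k=1$, then $p$ ends in $v$ or $\ol{v}$, and therefore so does $u$. If $u$ ends in $\ol{v}$, duplicate that letter.
\end{proof}

We come to the main theorem. Since our summary includes the head, its case $k\geq2$ is exactly~\cite[Theorem~12]{YS25}, together with the palindromic analogue.

\begin{theorem}
\label{th:main}
Let $k\geq1$. If $\Phi(x)=\Phi(y)$, then $x$ and $y$ have a common descendant.
\end{theorem}

\begin{proof}
We use induction on $\abs{x}+\abs{y}$. A first block is never redundant, so if one of the strings has no blocks, then neither does the other, and $x=y$. Otherwise, write $x=pv$ and $y=p'v'$, where $v$ and $v'$ are the last blocks.

If neither $v$ nor $v'$ is redundant, then $\Phi(p)v=\Phi(p')v'$. Hence $v=v'$ and $\Phi(p)=\Phi(p')$, and we append $v$ to a common descendant of $p$ and $p'$.

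If one of them, say $v$, is redundant, then $\Phi(p)=\Phi(y)$, so $p$ and $y$ have a common descendant. By Lemma~\ref{lem:redundant} we may take it to be of the form $zv$. Then
\begin{equation}
\label{eq:join}
x=pv\der^*zvv\der zv\,\ol{v}^Rv,
\qquad
y\der^*zv\der zv\,\ol{v}^R\der zv\,\ol{v}^Rv,
\end{equation}
as required.
\end{proof}

\subsection{The Coding Capacity}

What remains is to count summaries.

\begin{corollary}
\label{cor:long}
For $k\geq2$ and $n\geq1$,
\[
A_q(n;*)_k\leq q^{k-1}\cdot\frac{q^{kq^k+k}-1}{q^k-1},
\qquad\text{and hence}\qquad R_q(*)_k=0.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, distinct codewords have distinct summaries. Each summary consists of a head of length $n\bmod k$ and at most $q^k$ blocks, so there are at most $q^{k-1}\sum_{\ell=0}^{q^k}q^{k\ell}$ of them.
\end{proof}

\begin{corollary}
\label{cor:one}
For $k=1$, two strings have a common descendant if and only if their summaries agree. Put $c=2$ for reverse-complement duplication and $c=1$ for palindromic duplication. Then, for $n\geq1$ and with $0^0=1$,
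\[
A_q(n;*)_1=q\sum_{i=0}^{n-1}(q-c)^i,
\qquad\text{and hence}\qquad R_q(*)_1=\log_q\max\{q-c,1\}.
\]
\end{corollary}

\begin{proof}
A duplication inserts $\ol{a}$ after some letter $a$. The inserted letter is redundant, and the redundancy of the other letters is unaffected, so $\Phi$ is preserved. With Theorem~\ref{th:main}, this proves the first claim, and shows that one string for each summary forms an optimal code. The summary of a string in $\Z_q^n$ has between $1$ and $n$ letters, and no letter $a$ in it is followed by $a$ or $\ol{a}$. Every such string is obtained: repeat its last letter to reach length $n$. There are $q(q-c)^i$ such strings of length $i+1$.
\end{proof}

\section{Optimal Codes for Duplication of Length $k\geq2$}
\label{sec:exact}

The results of~\cite{YS25} are now proved. Lemma~\ref{lem:carry}, however, needs only single letters rather than whole blocks, and this lets us go further. Throughout this section $k\geq2$.

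The \emph{label} of position $i$ in $x$ is $(x_i,i\bmod k)$. Its \emph{class} is the orbit of this label under the permutation $\pi(a,r)=(\ol{a},r-1)$ of $\Z_q\times\Z_k$. Put $\mu=2$ for reverse-complement duplication with $k$ odd, and $\mu=1$ otherwise. Each class has exactly $\mu$ labels in each column, so there are $q/\mu$ classes. The classes encode the parity conditions of~\cite[Theorem~3]{BS22}; for even $k$, compare also the alternating-complement map of~\cite{Z26}.

\begin{definition}
Position $i$ of $x$ is \emph{old} if $i\geq k$ and an earlier position has the same class. Otherwise it is \emph{new}. The \emph{profile} $\Lambda(x)$ lists the labels of the new positions from left to right.
\end{definition}

In particular, the profile determines which classes occur in the string.

\begin{lemma}
\label{lem:class}
Duplications preserve the profile. Moreover, the conclusion of Lemma~\ref{lem:carry} holds under the weaker assumption that the class of $(a_j,\abs{u}-j)$ occurs in $u$ for each $j$.
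\end{lemma}

\begin{proof}
A duplication copies a letter $a$ in position $i$ to a letter $\ol{a}$ in position $i+d\geq k$, with $d$ positive and odd. The copy has label $\pi^{-d}(a,i)$. Thus all inserted positions are old, while the others keep their labels and remain old or new as before.

Step~\eqref{eq:step} may be applied at any letter, after duplicating the suffix if room is needed. Applied at $a$ in position $i$, it creates the label $\pi(a,i)$ in position $i+2k-1$. Labels are never lost, so some descendant of $u$ contains every label of every class occurring in $u$. Apply Lemma~\ref{lem:carry} to that descendant.
\end{proof}

\begin{theorem}
\label{th:exact}
Strings $x$ and $y$ of length at least $k$ have a common descendant if and only if $\abs{x}\equiv\abs{y}\pmod k$ and $\Lambda(x)=\Lambda(y)$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:class}. For sufficiency we use induction on the pair $(\abs{x},\abs{y})$, ordered lexicographically.

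\textbf{Case 1:} The last position of $x$ is old. Write $x=pa$ with $a$ a letter, so $\abs{p}\geq k$. The class of $(a,\abs{y}-1)$ occurs in $x$, and hence in $y$. Lemma~\ref{lem:class} gives $y\der^*y'a$ with all the letters of $y$ remaining in $y'$. The last position of $y'a$ is therefore old, and $\Lambda(y')=\Lambda(y)=\Lambda(p)$. Append $a$ to a common descendant of $p$ and $y'$.

\textbf{Case 2:} The last position of $x$ is new, and that of $y$ is old. The last new position of $y$ lies in column $\abs{x}-1\equiv\abs{y}-1$, so at least $k$ old positions follow it. Thus $y=pv$ with $\abs{v}=k$, $\abs{p}\geq k$ and $\Lambda(p)=\Lambda(x)$. By induction, $x$ and $p$ have a common descendant. It contains every class occurring in $y$, so by Lemma~\ref{lem:class} we may take it to be of the form $zv$. Conclude by~\eqref{eq:join}, with $x$ and $y$ exchanged.

\textbf{Case 3:} Both last positions are new. If the profile has only $k$ labels, then $x=y$. Otherwise, both strings are longer than $k$ and end in the same letter. Remove it, apply the induction hypothesis, and append it again.
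\end{proof}

\begin{corollary}
\label{cor:exact}
For $v\in\Z_q^k$, let $s(v)$ be the number of classes that do not occur in $v$. For all $n\geq kq$,
\[
A_q(n;*)_k=\sum_{v\in\Z_q^k}\ \sum_{j=0}^{s(v)}\frac{s(v)!}{(s(v)-j)!}\,(\mu k)^j.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:exact}, one string of length $n$ for each profile forms an optimal code. A profile consists of the labels of a prefix $v\in\Z_q^k$, followed by some number $j$ of labels from distinct classes absent from $v$. Each class has $\mu k$ labels, so the formula counts these lists. To realize a given list, start with $v$, and place each further label in the first position of its column that comes after the previous label. This needs length at most $k(1+j)\leq kq\leq n$. Fill all other positions from the class of position $0$, which has a label in every column.
\end{proof}

\begin{example}
For $q=2$ and $n\geq2k$, an optimal code has $2^k$ codewords for reverse-complement duplication with $k$ odd, and $2^k+2k$ codewords otherwise. For $q=4$, $k=2$ and $n\geq8$, it has $4\cdot79+12\cdot13=472$ codewords, whereas the bound of Corollary~\ref{cor:long} exceeds $10^{19}$.
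\end{example}

\section{Conclusion}
\label{sec:conc}

We obtained the coding capacity for both duplication types and all duplication lengths from a single induction, which rests on the fact that a redundant block can be regenerated from what precedes it. For $k\geq2$, we also determined exactly which strings have a common descendant, and with that the optimal code size.

We made no attempt to keep the derivations short. It would be interesting to know how many duplications are needed, in the worst case, to bring two strings of length $n$ with the same profile to a common descendant.

\end{document}
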